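\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\R}{{\mathbb R}}
\newcommand{\gt}{{\widetilde g}}
\newcommand{\Rt}{{\widetilde R}}
\newcommand{\nt}{{\widetilde \nabla}}
\newcommand{\gh}{{\widehat g}}
\newcommand{\wh}{\widehat}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[Null Geodesics and Renormalized Volume]{Null Geodesics and
Renormalized Volume Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{intro}

The renormalized volume coefficients $v_k$ serve in conformal geometry as
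variational substitutes for the $\sigma_k$-curvatures. Their use in
analysis rests on a theorem of Graham \cite{G2}: although $v_k$ contains
derivatives of the metric of high order, it is only of second order in the
conformal factor. The purpose of this paper is to give a short proof of
that theorem, based on the null geodesics of the ambient metric.

Let $g$ be a metric of any signature on a manifold $M$ of dimension
$n\geq 3$, and let $P$ be its Schouten tensor. Viaclovsky \cite{V} proposed
the study of the equation $\sigma_k(g^{-1}P)=c$ in a conformal class, where
$\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues.
For $3\leq k\leq n$ this equation is variational only in the locally
conformally flat case \cite{BG}. Chang and Fang \cite{CF} showed that for
$n\neq 2k$ the equation $v_k(g)=c$ is variational without any such
hypothesis.

The $v_k$ are defined by means of the ambient metric of Fefferman and Graham
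\cite{FG}. This is a metric
\begin{equation}\label{amb}
\gt=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_0=g,
\end{equation}
on a neighborhood of $\{\rho=0\}$ in $\R_+\times M\times\R\ni(t,x,\rho)$,
whose Ricci tensor vanishes at $\rho=0$ to an order recalled in
\S\ref{change}. One sets (see \cite{G1}, \cite{G2})
\begin{equation}\label{vk}
\left(\frac{\det g_\rho}{\det g}\right)^{1/2}\sim
1+\sum_{k\geq 1}v_k\rho^k .
\end{equation}
The following is Theorem 1.1 of \cite{G2}.

\begin{theorem}\label{main}
Let $k\geq 1$, and let $Q(g)$ be one of
$$
\pa_\rho^kg_{ij}|_{\rho=0},\qquad g^{ij}\pa_\rho^kg_{ij}|_{\rho=0},\qquad
v_k.
$$
If $n$ is even, assume that $k<n/2$ in the first case and $k\leq n/2$ in the
other two. Then the transformation law of $Q$ under $\gh=e^{2\om}g$
contains no derivatives of $\om$ of order greater than two. Precisely, let
$h=2-2k$ in the first case and $h=-2k$ in the other two. Then
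$e^{-h\om}Q(\gh)$ is a universal linear combination of contractions of $g$,
$g^{-1}$, the covariant derivatives $\na^rR$ $(r\geq 0)$ of the curvature of
$g$, $\na\om$ and $\na^2\om$.
\end{theorem}

There are two proofs in \cite{G2}. The first expresses the Taylor
coefficients of $g_\rho$ inductively through $P$ and certain components of
the covariant derivatives of ambient curvature, and then applies the theory
of conformal curvature tensors of \cite{FG}. Khaitan \cite{K} has carried
this proof over to smooth metric measure spaces. The second starts from the
infinitesimal transformation law of \cite{ISTY}, and reaches the finite law
by an induction over natural tensors that uses the symmetry of the second
conformal variation.

The proof given here needs no induction, no variational formula, and no
transformation law for ambient curvature. The metric $\gh$ corresponds to the
section $t=e^{\om}$ of $\{\rho=0\}$. Move this section for time $\rho$ along
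the null geodesics which leave $\{\rho=0\}$ orthogonally to it, and call the
resulting embedding of $M$ by the name $F_\rho$. Then
$$
\gh_\rho=F_\rho^*\,\gt .
$$
The initial data of the geodesics involve one derivative of $\om$, and the
pullback takes one more. The complete argument is in \S\ref{change}. The only
result it takes from \cite{FG} is the one needed to define the quantities
$Q$.

The same geodesics explain the structure theorems of \cite{G2}. These concern
the extended obstruction tensors
\begin{equation}\label{Omega}
\Om^{(l)}_{ij}=(\nt^{l-1}\Rt)
(\pa_\rho,\pa_i,\pa_j,\pa_\rho;\pa_\rho,\dots,\pa_\rho)\big|_{t=1,\,\rho=0},
\qquad l\geq 1,
\end{equation}
where $\nt$ and $\Rt$ are the connection and curvature of $\gt$. For $n$
even, only those with $l\leq n/2-2$ are independent of the choice of $\gt$,
but we may form all of them for any one choice. We use $g$ to regard $P$ and
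the $\Om^{(l)}$ as endomorphisms of $TM$. The nonlinear recursion of
\cite{G2} can then be replaced by one linear equation.

\begin{theorem}\label{jacobi}
Let $\gt$ be an ambient metric for $g$, and let $J(\rho)$ be the formal power
series of endomorphisms defined by
$$
J''=\Big(\sum_{l\geq 1}\frac{\rho^{l-1}}{(l-1)!}\,\Om^{(l)}\Big)J,\qquad
J(0)=\Id,\qquad J'(0)=P.
$$
Then $g_\rho\sim g(J\,\cdot\,,J\,\cdot\,)$ and
$1+\sum_{k\geq 1}v_k\rho^k=\det J$.
\end{theorem}

The next two statements follow quickly. Together they contain Theorem 1.2,
Corollary 1.3 and Theorem 1.4 of \cite{G2}. The bound on the degree in $P$ in
the first and the assertion about minors in the second are additions.

\begin{corollary}\label{poly}
For $k$ in the ranges of Theorem~\ref{main}, $\pa_\rho^kg_{ij}|_{\rho=0}$ is a
linear combination of partial contractions of
$P,\Om^{(1)},\dots,\Om^{(k-1)}$, of degree at most two in $P$. Its trace and
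$v_k$ are linear combinations of complete contractions of
$P,\Om^{(1)},\dots,\Om^{(k-2)}$. All coefficients are independent of $n$.
\end{corollary}

\begin{theorem}\label{minors}
Let $k\geq 1$, with $k\leq n/2$ if $n$ is even, and let $\wh P$ be the Schouten
tensor of $\gh=e^{2\om}g$. Then
$$
e^{2k\om}v_k(\gh)=\sigma_k(g^{-1}\wh P)+\sum_{m=0}^{k-2}r_{k,m},
$$
where, in any local frame, $r_{k,m}$ is a linear combination of the
$m\times m$ minors of $g^{-1}\wh P$. The coefficient of each minor is a
polynomial in $\na\om$ of degree at most $2k-2m-2$, determined by $g$.
\end{theorem}

The ingredients are not new. The geodesics used here are those by which an
ambient metric is put into normal form in Proposition 2.8 of \cite{FG}, and
the proof of Proposition~\ref{pullback} below is a direct version of that
construction. Its derivative along $\{\rho=0\}$ underlies the first proof in
\cite{G2}, and its linearization in $\om$ underlies the second. Our
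observation is that the map itself already yields the theorem. There is a flat
precedent in Epstein's surfaces in hyperbolic space \cite{E}, which are
parametrized explicitly by the 1-jet of a conformal factor. Describing a null
congruence by a matrix of Jacobi fields is classical; see Chapter 4 of
\cite{HE}. The formula for $\Rt(\pa_\rho,\pa_i,\pa_j,\pa_\rho)$ which starts
the induction in \cite{G2} is the Riccati form of the equation in
Theorem~\ref{jacobi}. When all $\Om^{(l)}$ vanish one has $J=\Id+\rho P$, and
Theorem~\ref{jacobi} reduces to the formulae of \cite{SS} and \cite{GJ} for
locally conformally flat metrics.

\section{Conformal Change}\label{change}

In this section we recall the definition of the ambient metric, derive the
formula $\gh_\rho=F_\rho^*\gt$, and prove Theorem~\ref{main}. All
constructions are local in $M$ and take place near $\rho=0$. Lower case
indices refer to $M$ and are raised with $g$, and $\om_i=\pa_i\om$.

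A metric of the form \eqref{amb} is an {\it ambient metric for $g$} if
\begin{equation}\label{ricci}
\begin{aligned}
&\Ric(\gt)=O(\rho^\infty)&&\text{for $n$ odd},\\
&\Ric(\gt)=O(\rho^{n/2-1}),\quad g^{ij}\Ric(\gt)_{ij}=O(\rho^{n/2})
&&\text{for $n$ even}.
\end{aligned}
\end{equation}
By Theorem 2.9 and Chapter 3 of \cite{FG}, an ambient metric for $g$ exists.
Moreover, the Taylor coefficients and traces listed in Theorem~\ref{main} are
independent of its choice, and are universal linear combinations of
contractions of $g$, $g^{-1}$ and the $\na^rR$. The first of them is
$\pa_\rho g_\rho|_{\rho=0}=2P$. The $v_k$ in Theorem~\ref{main} are likewise
well defined and given by such contractions, since the $k$-th Taylor
coefficient of $g_\rho$ enters $v_k$ only through its trace.

Let $\delta_s(t,x,\rho)=(st,x,\rho)$ and $T=t\pa_t$. A metric has the form
\eqref{amb}, for some family $g_\rho$, exactly when
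\begin{equation}\label{three}
\delta_s^*\gt=s^2\gt,\qquad \gt(\pa_\rho,\cdot)=t\,dt,\qquad
\gt(T,\cdot)=d(\rho t^2).
\end{equation}
By the first and third conditions, the symmetric part of $\nt T$ is the
identity and the skew part is zero. Hence
\begin{equation}\label{T}
\nt T=\Id,\qquad \Rt(\cdot,\cdot,\cdot,T)=0,\qquad \Ric(\gt)(T,\cdot)=0.
\end{equation}

Fix an ambient metric $\gt$ for $g$, and let $\gh=e^{2\om}g$. Along
$\{\rho=0\}$ define the dilation-invariant vector fields
$$
e_i=\pa_i+\om_iT,\qquad
N=e^{-2\om}\left(\pa_\rho-\om^i\pa_i-\tfrac12\om^i\om_iT\right).
$$
The $e_i$ are tangent to the section $t=e^\om$, and $N$ is null and orthogonal
to them. Using the exponential map of $\gt$, set
\begin{equation}\label{F}
F_\rho(x)=\exp_{(e^{\om(x)},\,x,\,0)}(\rho N).
\end{equation}

\begin{proposition}\label{pullback}
If $\gh_\rho=F_\rho^*\gt$, then $2\rho\,dt^2+2t\,dt\,d\rho+t^2\gh_\rho$ is an
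ambient metric for $\gh$.
\end{proposition}

\begin{proof}
Let $\phi(t,x,\rho)=\delta_tF_\rho(x)$ and $G=\phi^*\gt$. We show that $G$ is
the metric in the statement. We have $\phi(t,x,0)=(te^{\om},x,0)$, and at
$\rho=0$ the differential of $\phi$ sends $T,\pa_i,\pa_\rho$ to $T,e_i,N$.
Thus $\phi$ is a local diffeomorphism, and taking inner products gives
$$
G=2t\,dt\,d\rho+t^2\gh\qquad\text{at }\rho=0.
$$

Next we check \eqref{three} for $G$. The first condition holds because $\phi$
commutes with dilations. Dilations preserve geodesics, so the $\rho$-lines are
null geodesics of $G$. For each coordinate field $X$ the geodesic equation
therefore gives
$$
\pa_\rho\, G(\pa_\rho,X)=\tfrac12X\,G(\pa_\rho,\pa_\rho)=0,
$$
so $G(\pa_\rho,\cdot)$ keeps its initial value $t\,dt$. Since $\phi_*T=T$, we
have $G(T,\cdot)=df$ with $f=\phi^*(\rho t^2)$. Now $f=0$ at $\rho=0$ and
$\pa_\rho f=G(T,\pa_\rho)=t^2$, so $f=\rho t^2$. Thus $G$ has the form
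\eqref{amb}, and its family of metrics on $M$ is $F_\rho^*\gt$.

Finally, $\Ric(G)=\phi^*\Ric(\gt)$ and $\phi^*\rho$ is a positive multiple of
$\rho$, so the two Ricci tensors vanish to the same order. For $n$ even, write
$\Ric(\gt)=\rho^{n/2-1}S$. By \eqref{T}, at $\rho=0$ we have
$(\phi^*S)_{ij}=S(e_i,e_j)=S_{ij}$, which is trace-free. So $G$ satisfies
\eqref{ricci}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{F},
$$
F_\rho(x)=\Phi\big(\rho,x,\om(x),d\om(x)\big)
$$
for a smooth map $\Phi$ which depends only on $\gt$. By the chain rule,
$(F_\rho^*\gt)(x)$ depends on $\om$ only through its 2-jet at $x$. By
Proposition~\ref{pullback}, the same is true of $Q(\gh)(x)$.

It remains to put this in the tensorial form stated. For constant $\om$ we have
$F_\rho(x)=(e^\om,x,e^{-2\om}\rho)$, so
$\gh_\rho=e^{2\om}g_{e^{-2\om}\rho}$ and $Q(\gh)=e^{h\om}Q(g)$. Hence the
contractions making up $Q$ can all be taken to scale in this way. For general
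$\om$, substitute into them the conformal transformation laws of the connection
and the curvature. This expresses $e^{-h\om}Q(\gh)$ through contractions of
$g$, $g^{-1}$, the $\na^rR$, and the $\na^l\om$ with $l\geq 1$. By the Ricci
identity we may take the $\na^l\om$ to be symmetrized. Now replace $\om$ near
$x$ by its second order Taylor polynomial in normal coordinates for $g$ at $x$.
This changes none of $e^{-h\om}Q(\gh)$, $\na\om$, $\na^2\om$ at $x$, and it
makes the symmetrized $\na^l\om$ vanish at $x$ for $l\geq 3$. So all terms
containing the latter may be deleted.
\end{proof}

\section{Jacobi Fields}\label{fields}

We now prove Theorem~\ref{jacobi}, deduce Corollary~\ref{poly} and
Theorem~\ref{minors}, and close with the first few coefficients. The sign of
the curvature is as in \cite{G2}:
$$
\Rt(X,Y,Z,W)=\gt\big(\nt_X\nt_YW-\nt_Y\nt_XW-\nt_{[X,Y]}W,\,Z\big).
$$

\begin{proof}[Proof of Theorem~\ref{jacobi}]
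Write $D=\nt_{\pa_\rho}$ and $'=\pa_\rho$. From \eqref{amb},
$$
D\pa_\rho=0,\qquad D\pa_i=\tfrac12(g_\rho^{-1}g_\rho')^j{}_i\,\pa_j .
$$
So parallel transport along the geodesic $\rho\mapsto(1,x,\rho)$ restricts to
isometries $\tau=\tau(\rho):(T_xM,g)\to(T_xM,g_\rho)$. Put $J=\tau^{-1}$. Then
$J(0)=\Id$ and $g_\rho=g(J\,\cdot\,,J\,\cdot\,)$, so the left side of
\eqref{vk} is $\det J$.

Regard $u\in T_xM$ as a constant combination of the $\pa_i$. Then
$J'u=\tau^{-1}Du$ and $J''u=\tau^{-1}D^2u$. In particular $J'(0)=P$. Define
$K(\rho)$ by
$$
g(Ku,w)=\Rt(\pa_\rho,\tau u,\tau w,\pa_\rho).
$$
Since $[\pa_\rho,u]=0$ and $D\pa_\rho=0$, the field $u$ satisfies the Jacobi
equation, so
$$
g(J''u,w)=\gt(D^2u,\tau w)=\Rt(\pa_\rho,u,\tau w,\pa_\rho)=g(KJu,w).
$$
Thus $J''=KJ$. The fields $\pa_\rho$, $\tau u$, $\tau w$ are parallel along the
geodesic, so $\pa_\rho^{l-1}K|_{\rho=0}=\Om^{(l)}$ by \eqref{Omega}.
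\end{proof}

\begin{proof}[Proof of Corollary~\ref{poly}]
Write $J=\sum J_k\rho^k$. Then $J_0=\Id$, $J_1=P$, and
\begin{equation}\label{rec}
k(k-1)J_k=\sum_{l=1}^{k-1}\frac{1}{(l-1)!}\,\Om^{(l)}J_{k-1-l},
\qquad k\geq 2.
\end{equation}
Give $P$ weight $1$ and $\Om^{(l)}$ weight $l+1$. By \eqref{rec}, $J_k$ is a
linear combination of products of weight $k$, in each of which $P$ occurs at
most once. By Theorem~\ref{jacobi},
\begin{equation}\label{coeffs}
g^{-1}\pa_\rho^kg_\rho|_{\rho=0}=k!\sum_{a+b=k}J_a^*J_b,\qquad
1+\sum_{k\geq 1}v_k\rho^k=\exp\tr\log J.
\end{equation}
Here the adjoint $*$ simply reverses products, as $P$ and the $\Om^{(l)}$ are
symmetric. None of these formulae involves $n$. This proves everything except
that $\Om^{(k-1)}$, $k\geq 2$, is absent from the two scalars.

Since $\Om^{(k-1)}$ has weight $k$, it can enter them only through its trace.
The function $t$ has null gradient, so that
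$$
\Ric(\gt)(\pa_\rho,\pa_\rho)
=-g_\rho^{ij}\Rt(\pa_\rho,\pa_i,\pa_j,\pa_\rho)=-\tr K
\qquad\text{at }t=1.
$$
Hence \eqref{ricci} gives $\tr\Om^{(k-1)}=0$ for all $k\geq 2$ if $n$ is odd,
and for $2\leq k\leq n/2$ if $n$ is even.
\end{proof}

Equations \eqref{rec} and \eqref{coeffs} also show that
$\pa_\rho^{l+1}g_\rho|_{\rho=0}-2\Om^{(l)}$ involves only $P$ and the earlier
extended obstruction tensors. Solving for $\Om^{(l)}$ confirms that it is
determined by $g$, provided $l\leq n/2-2$ if $n$ is even.

\begin{proof}[Proof of Theorem~\ref{minors}]
Let $A$ and $B$ solve the equation of Theorem~\ref{jacobi} with
$A(0)=B'(0)=\Id$ and $A'(0)=B(0)=0$. They involve only the $\Om^{(l)}$, and
$J=A+BP$. By the Cauchy--Binet formula, $\det(A+BP)$ is a linear combination of
the minors of $P$, the empty minor being $1$. In $v_k$ the coefficient of an
$m\times m$ minor is therefore a polynomial of weight $k-m$ in the entries of
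the $\Om^{(l)}$, and as above we may omit $\Om^{(k-1)}$. The terms with $m=k$
add up to $\sigma_k(P)$, since $J=\Id+\rho P$ when the $\Om^{(l)}$ are set to
zero. Every other term contains $s\geq 1$ factors, from
$\Om^{(l_1)},\dots,\Om^{(l_s)}$ say, with $\sum(l_a+1)=k-m$. Thus
$$
m\leq k-2,\qquad \sum 2l_a\leq 2k-2m-2.
$$

Apply this to $\gh$. By weighted homogeneity, $e^{2k\om}v_k(\gh)$ is the same
polynomial evaluated at $g^{-1}\wh P$ and the
$g^{-1}(e^{2l\om}\wh\Om^{(l)})$, $l\leq k-2$. So it suffices to show that
$e^{2l\om}\wh\Om^{(l)}$ is a polynomial of degree at most $2l$ in $\na\om$.
Here we follow the count in \cite{G2}, deriving the cases of Propositions 6.1
and 6.5 of \cite{FG} that it requires.

The map $\phi$ in the proof of Proposition~\ref{pullback} is a local isometry,
and $\nt^{l-1}\Rt$ is homogeneous of degree $2$ under dilations. Hence, with
$N_0=e^{2\om}N$,
$$
e^{2l\om}\wh\Om^{(l)}_{ij}
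=(\nt^{l-1}\Rt)(N_0,e_i,e_j,N_0;N_0,\dots,N_0)\big|_{t=1,\,\rho=0}.
$$
The right side is a polynomial in $\na\om$, and the left side shows that it
does not depend on the choice of $\gt$. Expand it by multilinearity. The term
with $T$ in every slot has degree $2l+4$, and each slot not containing $T$
lowers the degree by at least one. Differentiating \eqref{T} gives
$$
(\nt^r\Rt)(X,Y,Z,T;V_1,\dots,V_r)
=-\sum_{a=1}^r(\nt^{r-1}\Rt)(X,Y,Z,V_a;V_1,\dots,V_{a-1},V_{a+1},\dots,V_r).
$$
By this identity, the symmetries of curvature, and induction on $r$, the tensor
$\nt^r\Rt$ vanishes whenever at most three of its arguments differ from $T$. So
the degree is at most $2l$.
\end{proof}

As an illustration, \eqref{rec} gives
$$
J_2=\tfrac12\Om^{(1)},\qquad
J_3=\tfrac16\big(\Om^{(2)}+\Om^{(1)}P\big),\qquad
J_4=\tfrac1{24}\big(\Om^{(3)}+2\Om^{(2)}P+\Om^{(1)}\Om^{(1)}\big).
$$
Substituting in \eqref{coeffs}, we find
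\begin{align*}
v_3&=\sigma_3(P)-\tfrac13\tr\big(P\Om^{(1)}\big),\\
v_4&=\sigma_4(P)-\tfrac13(\tr P)\tr\big(P\Om^{(1)}\big)
+\tfrac13\tr\big(P^2\Om^{(1)}\big)
-\tfrac1{12}\tr\big(P\Om^{(2)}+\Om^{(1)}\Om^{(1)}\big),
\end{align*}
in agreement with the formulae in \S2 of \cite{G2}.

\end{document}
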